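\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{condition}{Condition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\mc}{\mathcal}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\dc}{\mathrm{dc}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\g}{\mathrm{g}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\T}{\mathsf{T}}

\title{Necessary and sufficient stability conditions for hybrid AC/DC power systems under dual-port grid-forming control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This work determines which hybrid ac/dc power systems are stabilized by dual-port grid-forming (GFM) control irrespective of their physical parameters. For the reduced-order model of Suboti\'c and Gro\ss{}, we replace the known sufficient conditions by three conditions that are necessary and sufficient: the dc voltage droop gains are balanced around every cycle, every island contains a stabilizing device, and the undamped machines admit no oscillation pattern. Balance is weaker than equality of the gains in each dc subgrid and holds automatically if the subgrids are interconnected radially. Our main contribution is its necessity: any imbalance, however small, causes a growing oscillation for an open set of physical parameters. The characterization holds on every graph if each converter is allowed to have a responsive power source. For prescribed device types it holds outside one explicit configuration, in which we show that it can fail. We also cover contingencies that split the system and give a region of attraction for sinusoidal ac power flow.
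\end{abstract}

\section{Introduction}
Power systems are turning into interconnections of ac and dc subgrids, in which converters link high-voltage dc (HVDC) transmission, renewables, and storage to networks of synchronous machines. Conventional controls let a converter form either its ac or its dc voltage and rely on other devices to stabilize the opposite terminal. The dual-port grid-forming (GFM) control of Suboti\'c and Gro\ss{} \cite{SG} avoids this assignment of roles. It combines active power droop \cite{CDA} with dc voltage droop \cite{AJD}, so that a power imbalance in one subgrid reaches the sources in all others.

Line parameters, inertia, and source sensitivities vary and are seldom known accurately. One therefore wants stability certificates that use only the graph, the device types, and the control gains. The main result of \cite{SG} is such a certificate for a linear reduced-order model. It requires (i) equal dc voltage droop gains within each dc subgrid, (ii) enough stabilizing devices in one subgrid, (iii) success of a node removal algorithm on each ac subgrid, and (iv) that contingencies do not split the system. These conditions are only sufficient.

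Later work has broadened the controls and the models. It covers modular multilevel converters \cite{GSPG,SGifac}, a variant with derivative feedback of the dc voltage \cite{SGuni}, frequency domain certificates \cite{SaG}, and network circuit dynamics \cite{SGW}. Sufficient stability conditions for hybrid systems under related controls are given in \cite{WL,TD}. The choice of gains has been linked to circulating steady-state power in cyclic topologies \cite{SG,SGifac}. To our knowledge, however, the gains that guarantee stability for all physical parameters have not been characterized. An exact result is available for mass-spring-damper networks, which have neither dc subgrids nor converter gains. For these, Koerts, B\"urger, van der Schaft, and De Persis \cite{KBSD} proved that parameter-independent stability is equivalent to the absence of a certain graph coloring.

This paper gives an exact characterization for the hybrid system. First, we replace (i) by a balance condition on the cycles of the network and prove that it is necessary. Second, we show that, for balanced gains, the only remaining obstructions are an island without stabilizing devices and the coloring of \cite{KBSD}. Here every converter counts as a damped node, even if it has no source and no losses. This replaces (ii) and (iii) by exact conditions and removes (iv). Our LaSalle function is a reweighting of the one in \cite{SG}, and the coloring condition is due to \cite{KBSD}. The main new ingredient is the construction of an unstable mode from an arbitrary unbalanced cycle.

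Sec.~\ref{sec:model} recalls the model. Sec.~\ref{sec:stab} states the conditions and the main theorem and extends it to contingencies and large signals. Sec.~\ref{sec:examples} contains examples and a case study, and Sec.~\ref{sec:concl} lists open questions. The propositions are proved in the Appendix.

\subsection*{Notation}
We write $|\mc X|$ for the cardinality of a set, $\mathbf 1$ for a vector of ones, and $\ii=\sqrt{-1}$. ``Almost all'' refers to Lebesgue measure. A linear system is \emph{exponentially unstable} if it has an eigenvalue with positive real part.

\section{Power system model}\label{sec:model}
We use the model of \cite{SG}, in a notation that treats all devices alike.

\subsection{Hybrid network topology}
The node set $\mc N$ of the graph $\mc G$ consists of machines $\mc N_\ac$, converters $\mc N_\cc$, and dc buses $\mc N_\dc$. The ac edges $\mc E_\ac$ join nodes of $\mc N_\ac\cup\mc N_\cc$, and the dc edges $\mc E_\dc$ join nodes of $\mc N_\cc\cup\mc N_\dc$. Two nodes share at most one edge of each kind. An ac edge and a dc edge with the same endpoints form a cycle of length two.

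The connected components of $(\mc N_\ac\cup\mc N_\cc,\mc E_\ac)$ and $(\mc N_\cc\cup\mc N_\dc,\mc E_\dc)$ are the \emph{ac subgrids} and \emph{dc subgrids}. Each converter lies in one subgrid of each kind. We do not require $\mc G$ to be connected and call its components \emph{islands}.

\subsection{Power flow, devices, and control}
All variables are deviations from an operating point. Let $u_l$ be the frequency of node $l$ if it is a machine, and its dc voltage otherwise. Let $H_l>0$ be its inertia or scaled capacitance and $d_l\geq0$ its loss coefficient. Machines and converters also have a phase angle $\theta_l$.

With the incidence matrix $B$ of the ac edges and $\eta=B^\T\theta$, the network injections are
\begin{equation}\label{eq:flow}
P_\ac=Bf(\eta),\qquad P_{\dc,l}=\sum_{e=(l,j)\in\mc E_\dc}g_e(u_l-u_j),
\end{equation}
where $g_e>0$ are the dc conductances. Except where stated otherwise, $f_e(\eta_e)=b_e\eta_e$ with susceptances $b_e>0$. Then $P_\ac=L\theta$ with the Laplacian $L=B\operatorname{diag}(b_e)B^\T$. The dynamics are
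\begin{subequations}\label{eq:sys}
\begin{align}
\dot\theta_l&=k_lu_l-m_lP_{\ac,l}, && l\in\mc N_\ac\cup\mc N_\cc,\label{eq:theta}\\
H_l\dot u_l&=-d_lu_l+P_l-P_{\ac,l}-P_{\dc,l}, && l\in\mc N,\label{eq:u}\\
T_l\dot P_l&=-P_l-k_{\g,l}u_l, && l\in\mc N_\g.\label{eq:P}
\end{align}
\end{subequations}
For a converter, \eqref{eq:theta} is the dual-port GFM control with $v_\dc$--$f$ droop gain $k_l>0$ and $P_\ac$--$f$ droop gain $m_l>0$. For a machine, $k_l=1$ and $m_l=0$. Injections that do not apply to a node are zero.

The set $\mc N_\g$ contains the nodes with a \emph{responsive} source, i.e., one with sensitivity $k_{\g,l}>0$ and time constant $T_l>0$. A source with zero sensitivity only adds the eigenvalue $-1/T_l$, so we set $P_l=0$ for $l\notin\mc N_\g$. The state is $x=(\eta,u,P)$ with $\eta$ in the range of $B^\T$, and stability always refers to $x=0$.

\subsection{Parameter sets}
We fix the graph, the control gains $k_l$ and $m_l$, and the \emph{device types}, i.e., the set $\mc N_\g$ and the set $\mc N_{\mathrm{loss}}$ of nodes with $d_l>0$. Let $\mc P$ be the open orthant of all positive values of the remaining parameters: $b_e$, $g_e$, $H_l$, the coefficients $d_l$ on $\mc N_{\mathrm{loss}}$, and $k_{\g,l}$, $T_l$ on $\mc N_\g$.

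Whether a source responds can depend on its operating point, as for curtailed photovoltaics. We therefore also consider the union $\mc P^+$ of the parameter sets obtained by adding any set of converters, possibly empty, to $\mc N_\g$.

Nodes in $\mc N_\g\cup\mc N_{\mathrm{loss}}$ are called \emph{stabilizing}. The machines that are not stabilizing, such as lossless synchronous condensers, are called \emph{undamped} and form the set $\mc U$.

\section{Stability analysis}\label{sec:stab}
We begin with an example in which unequal gains destabilize the system.

\begin{example}[\textbf{Embedded HVDC link}]\label{ex:hvdc}
Converters $1$ and $3$ are joined by a dc edge of conductance $g$ and by an ac path through machine $2$. Let $k_1=1$, $k_3=4$, $(H_1,H_2,H_3)=(1,3,4)$, $b_{12}=1/2$, and $b_{23}=2/3$. Without losses, sources, and $P_\ac$--$f$ droop, the characteristic polynomial is proportional to
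\[
s\,(36s^4+45gs^3+56s^2+46gs+20).
\]
The third Hurwitz determinant of the quartic is $-756g^2$, and two roots have positive real part for every $g>0$. They persist if small gains $m_1,m_3$ and a weak governor are added.
\end{example}

\subsection{Stability conditions}
The first condition concerns the gains.

\begin{condition}[\textbf{Balanced $\boldsymbol{v_\dc}$--$\boldsymbol f$ droop}]\label{c:bal}
There is a number $a^i>0$ for each ac subgrid $i$ and a number $w^j>0$ for each dc subgrid $j$ such that $k_l=w^j/a^i$ for every converter $l$ that lies in ac subgrid $i$ and dc subgrid $j$.
\end{condition}

The equal gain condition \cite[Cond.~1]{SG} is the case $a^i=1$ for all $i$. We write $a_l$ and $a_e$ for the number of the ac subgrid that contains a node or an edge. We define $w_l$ and $w_e$ in the same way for dc subgrids, and put $w_l=a_l$ for machines. Thus $w_l=k_la_l$ on $\mc N_\ac\cup\mc N_\cc$.

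An edge traversed from $l$ to $j$ is assigned the \emph{gain} $k_l/k_j$ if it is an ac edge and the gain $1$ if it is a dc edge. The gain of a path or cycle is the product of the gains of its edges. The next lemma is the standard balance criterion for gain graphs \cite{Z}.

\begin{lemma}[\textbf{Cycle test}]\label{l:cycle}
Condition~\ref{c:bal} holds if and only if every cycle of $\mc G$ has gain one.
\end{lemma}
\begin{proof}
Under Condition~\ref{c:bal}, every edge from $l$ to $j$ has gain $w_l/w_j$, so all cycles have gain one. Conversely, choose $w_l>0$ so that this identity holds on a spanning forest. Every other edge closes a cycle of gain one and hence satisfies it too. Then $w_l$ is constant on dc subgrids and $w_l/k_l$ is constant on ac subgrids.
\end{proof}

The \emph{subgrid graph} has the ac and dc subgrids as nodes and one edge per converter. If it is a forest, the equations $w^j=k_la^i$ can be solved edge by edge for any gains. Otherwise they impose a constraint for each cycle. Hence Condition~\ref{c:bal} holds for all gains exactly when the subgrid graph is a forest.

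\begin{condition}[\textbf{Stabilizing device}]\label{c:stab}
Every island contains a stabilizing node.
\end{condition}

\begin{definition}[\textbf{Oscillation pattern}]
An oscillation pattern is a nonzero map $\sigma:\mc N_\ac\cup\mc N_\cc\to\{-1,0,1\}$ that vanishes outside $\mc U$ and has the following property. Each node with $\sigma_l=0$ has an ac neighbor of sign $+1$ if and only if it has one of sign $-1$.
\end{definition}

\begin{condition}[\textbf{No oscillation pattern}]\label{c:pat}
The network has no oscillation pattern.
\end{condition}

Oscillation patterns are the richly balanced colorings of \cite{KBSD}, with all converters counted as damped. Finally, one configuration needs separate attention when the device types are prescribed.

\begin{definition}[\textbf{Dangling converter}]
A converter $l\notin\mc N_\g$ is dangling if it has exactly one ac neighbor $j$, and $j$ is a converter of the same dc subgrid with $k_j>k_l$.
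\end{definition}

Dangling converters cannot occur under Condition~\ref{c:bal}. Nor can they occur in an ac subgrid that is a complete graph on three or more nodes, as is typical after Kron reduction.

\subsection{Asymptotic stability of hybrid ac/dc power systems}
For later use, the first two propositions allow any $f_e$ that is continuously differentiable on an open interval $I_e\ni0$, with $f_e(0)=0$ and $f_e'>0$. Solutions are understood to satisfy $\eta_e\in I_e$. Let $F_e(\eta_e)=\int_0^{\eta_e}f_e$ and, under Condition~\ref{c:bal},
\[
V=\sum_{e\in\mc E_\ac}a_eF_e(\eta_e)+\sum_{l\in\mc N}\frac{w_lH_l}{2}u_l^2+\sum_{l\in\mc N_\g}\frac{w_lT_l}{2k_{\g,l}}P_l^2 .
\]

\begin{proposition}[\textbf{LaSalle function}]\label{p:V}
Under Condition~\ref{c:bal}, $V$ is positive definite and, along \eqref{eq:sys},
\begin{align}
\dot V={}&-\sum_{l\in\mc N_\cc}a_lm_lP_{\ac,l}^2-\sum_{e=(l,j)\in\mc E_\dc}w_eg_e(u_l-u_j)^2\nonumber\\
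&-\sum_{l\in\mc N}w_ld_lu_l^2-\sum_{l\in\mc N_\g}\frac{w_l}{k_{\g,l}}P_l^2\leq0.\label{eq:Vdot}
\end{align}
\end{proposition}

Let $H$ be the diagonal matrix of the $H_l$ on $\mc N_\ac\cup\mc N_\cc$. An \emph{undamped mode} is a real vector $\xi\neq0$ that vanishes outside $\mc U$ and satisfies $L\xi=\lambda H\xi$ for some $\lambda>0$.

\begin{proposition}[\textbf{Largest invariant set}]\label{p:inv}
Let Conditions~\ref{c:bal} and~\ref{c:stab} hold. Suppose that Condition~\ref{c:pat} holds, or that $f$ is linear and there is no undamped mode. Then $x\equiv0$ is the only bounded solution along which $\dot V\equiv0$.
\end{proposition}

The next two propositions describe, for linear $f$, how stability is lost.

\begin{proposition}[\textbf{Undamped modes}]\label{p:modes}
Let Condition~\ref{c:stab} hold.
\begin{enumerate}
\item If an undamped mode exists, \eqref{eq:sys} is not asymptotically stable.
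\item If Condition~\ref{c:pat} fails, an undamped mode exists for some parameters in $\mc P$.
\item For any fixed susceptances and almost all $(H_l)_{l\in\mc U}$, there is no undamped mode.
\end{enumerate}
\end{proposition}

\begin{proposition}[\textbf{Unbalanced cycles}]\label{p:unst}
Suppose that a cycle of $\mc G$ has gain $\gamma\neq1$. Then \eqref{eq:sys} is exponentially unstable for some parameters in $\mc P^+$. If the cycle contains no ac edge of a dangling converter, \eqref{eq:sys} is exponentially unstable on a nonempty open subset of $\mc P$.
\end{proposition}

Together, these results give the main theorem.

\begin{theorem}[\textbf{Exact stability conditions}]\label{t:main}
Fix any graph, any device types, and any positive control gains. The linear system \eqref{eq:sys} is asymptotically stable for all parameters in $\mc P^+$ if and only if Conditions~\ref{c:bal}--\ref{c:pat} hold. Moreover, if no converter is dangling, it is
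\begin{enumerate}
\item asymptotically stable for all parameters in $\mc P$ if and only if Conditions~\ref{c:bal}--\ref{c:pat} hold;
\item asymptotically stable for almost all parameters in $\mc P$ if and only if Conditions~\ref{c:bal} and~\ref{c:stab} hold;
\item exponentially unstable for some parameters in $\mc P$ if and only if Condition~\ref{c:bal} fails.
\end{enumerate}
\end{theorem}
\begin{proof}
Let Condition~\ref{c:bal} hold. Then $V$ is a positive definite quadratic form that does not increase. All solutions are bounded, so the system is not exponentially unstable. If Conditions~\ref{c:stab} and~\ref{c:pat} also hold, Proposition~\ref{p:inv} and LaSalle's invariance principle give asymptotic stability. This covers $\mc P^+$, because adding converters to $\mc N_\g$ preserves all three conditions. If only Conditions~\ref{c:bal} and~\ref{c:stab} are assumed, Propositions~\ref{p:inv} and~\ref{p:modes}.3 and Fubini's theorem give asymptotic stability almost everywhere in $\mc P$.

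Conversely, suppose that Condition~\ref{c:stab} fails. Summing \eqref{eq:u} over an island without stabilizing nodes shows that $\sum_lH_lu_l$ is conserved there, so no parameters in $\mc P$ give asymptotic stability. If Condition~\ref{c:stab} holds and Condition~\ref{c:pat} fails, Proposition~\ref{p:modes} rules out asymptotic stability for some parameters in $\mc P$. Neither argument restricts the gains. If Condition~\ref{c:bal} fails, apply Lemma~\ref{l:cycle} and Proposition~\ref{p:unst}.
\end{proof}

Thus the conditions fail in different ways. A violation of Condition~\ref{c:pat} alone causes persistent oscillations on a null set of parameters. A violation of Condition~\ref{c:bal} causes growing oscillations on an open set. The unstable systems that we construct are lightly damped, so the theorem does not say that a small imbalance destabilizes a given well-damped system.

The same propositions also settle the case of known parameters. Under Condition~\ref{c:bal}, the system is asymptotically stable if and only if Condition~\ref{c:stab} holds and there is no undamped mode.

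\subsection{$N-\mu$ stability conditions}
A \emph{contingency} deletes at most $\mu_{\mc N}$ nodes, with their edges, and at most $\mu_{\mc E}$ further edges. It may be empty, and it may split the system. Condition~\ref{c:bal} survives every contingency, since each new subgrid can keep the number of the subgrid that contained it. Theorem~\ref{t:main} and its proof therefore give the following result.

\begin{corollary}[\textbf{Exact $\boldsymbol{N-\mu}$ conditions}]\label{cor:mu}
All post-contingency systems are asymptotically stable for all parameters in $\mc P^+$ if and only if the intact network satisfies Condition~\ref{c:bal} and every post-contingency network satisfies Conditions~\ref{c:stab} and~\ref{c:pat}. The same holds for $\mc P$ if the intact network has no dangling converter.
\end{corollary}

For a given network, Conditions~\ref{c:bal} and~\ref{c:stab} are checked by a graph search. Deciding whether a richly balanced coloring exists is NP-complete \cite{KBSD}, so no polynomial-time test for Condition~\ref{c:pat} is exact unless $\mathrm{P}=\mathrm{NP}$. Algorithm~\ref{alg} is a fast sufficient test. It combines the zero forcing rule used in \cite{KBSD} with the redundancy requirement of \cite[Alg.~1]{SG}.

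\begin{algorithm}[h]
\caption{Removal of undamped machines}\label{alg}
\begin{algorithmic}[1]
\State $\mc R\gets\mc U$
\While{some $j\in\mc R$ is the only ac neighbor in $\mc R$ of $\mu_{\mc N}+\mu_{\mc E}+1$ nodes outside $\mc R$}
\State $\mc R\gets\mc R\setminus\{j\}$
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{corollary}[\textbf{Node removal test}]\label{cor:alg}
Suppose that Algorithm~\ref{alg} ends with at most one node of $\mc R$ in each ac subgrid. Then every post-contingency network that satisfies Condition~\ref{c:stab} also satisfies Condition~\ref{c:pat}.
\end{corollary}
\begin{proof}
Let $\sigma$ be an oscillation pattern of such a network. We show by induction over the iterations that $\sigma$ vanishes outside $\mc R$. Suppose that $j$ is removed from $\mc R$ and survives the contingency. One of the $\mu_{\mc N}+\mu_{\mc E}+1$ nodes in line~2 survives together with its edge to $j$. It has sign zero, and $j$ is its only neighbor that can have a nonzero sign. Hence $\sigma_j=0$.

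It follows that each ac subgrid has at most one node with nonzero sign. By Condition~\ref{c:stab}, such a node has an ac neighbor. That neighbor has sign zero and sees only one sign, a contradiction.
\end{proof}

If $\mu_{\mc N}\mu_{\mc E}=0$, this test succeeds whenever \cite[Alg.~1]{SG} does, because every undamped machine removed there can be removed here. It also succeeds in other cases, e.g., without contingencies, for a path of any number of condensers with a converter at one end.

\begin{corollary}[\textbf{Complete ac subgrids}]\label{cor:complete}
If every ac subgrid is a complete graph and Condition~\ref{c:stab} holds, then Condition~\ref{c:pat} holds if and only if each ac subgrid has at most one undamped machine.
\end{corollary}
\begin{proof}
Sufficiency follows from Corollary~\ref{cor:alg}. Two undamped machines of one subgrid, given opposite signs, form an oscillation pattern.
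\end{proof}

\subsection{Large-signal stability}
The same conditions apply to the sinusoidal ac power flow
\begin{equation}\label{eq:sin}
f_e(\eta_e)=b_e\big(\sin(\eta_e^\star+\eta_e)-\sin\eta_e^\star\big)
\end{equation}
with nominal angle differences $|\eta^\star_e|<\pi/2$. The dc network and the devices remain linear. Let $I_e=\{\eta_e:|\eta_e^\star+\eta_e|<\pi/2\}$ and
\[
V_{\max}=\min_{e\in\mc E_\ac}a_eb_e\Big(\cos\eta^\star_e-\big(\tfrac\pi2-|\eta_e^\star|\big)\sin|\eta^\star_e|\Big)>0 .
\]

\begin{theorem}[\textbf{Region of attraction}]\label{t:nl}
Let Conditions~\ref{c:bal}--\ref{c:pat} hold. For all parameters in $\mc P^+$, the origin of \eqref{eq:sys} with \eqref{eq:sin} is locally exponentially stable. It attracts every state with $V<V_{\max}$ and $\eta_e\in I_e$ for all $e$.
\end{theorem}
\begin{proof}
The linearization has susceptances $b_e\cos\eta_e^\star>0$, so Theorem~\ref{t:main} gives the first claim. At both endpoints of $I_e$ we have $a_eF_e\geq V_{\max}$. For $c<V_{\max}$, the states with $V\leq c$ and $\eta_e\in I_e$ for all $e$ therefore form a compact set. This set is forward invariant by Proposition~\ref{p:V}. LaSalle's principle and Proposition~\ref{p:inv} give the second claim.
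\end{proof}

\section{Examples and case study}\label{sec:examples}
\subsection{Illustrative examples}
The first example shows that dangling converters must be excluded in the second part of Theorem~\ref{t:main}.

\begin{example}[\textbf{A dangling converter}]\label{ex:dangling}
Two lossless converters share an ac edge and a dc edge, and $\mc N_\g=\{2\}$. This system is asymptotically stable for all parameters in $\mc P$ if and only if $k_1\leq k_2$.

If $k_1>k_2$, no converter is dangling and Proposition~\ref{p:unst} applies. Now let $k_1\leq k_2$, and put $z=s/b+m_1+m_2$, $y_1=H_1s$, and $y_2=H_2s+k_{\g,2}/(1+T_2s)$. An eigenvalue with $\operatorname{Re}s\geq0$ satisfies
\[
zy_1y_2+(gz+k_1)y_2+(gz+k_2)y_1=0 .
\]
The left-hand side is positive at $s=0$. For $s\neq0$, division by $(gz+k_2)y_1y_2$ gives
\[
\frac{1}{g+k_2/z}+\frac1{H_1}\Big(\frac{\alpha_1/\alpha_2}{s}+\frac{1-\alpha_1/\alpha_2}{s+\alpha_2}\Big)+\frac1{y_2}=0,
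\]
where $\alpha_l=b(m_1+m_2+k_l/g)$ and thus $\alpha_1\leq\alpha_2$. The first term has positive real part and the others have nonnegative real part, so no such eigenvalue exists.
\end{example}

The second example explains why Algorithm~\ref{alg} uses $\mu_{\mc N}+\mu_{\mc E}$, whereas \cite[Alg.~1]{SG} uses $\max\{\mu_{\mc N},\mu_{\mc E}\}$.

\begin{example}[\textbf{Mixed contingencies}]
Five converters $1,\dots,5$ with responsive sources are pairwise joined by ac edges, and there are no dc edges. Condenser $6$ is adjacent to all converters, and condenser $7$ is adjacent to $3$, $4$, and $5$. Let $\mu_{\mc N}=\mu_{\mc E}=1$. The graph is $3$-connected, and the algorithm of \cite{SG} removes first $6$ and then $7$. The hypotheses of \cite[Thm.~1]{SG} therefore hold.

Now delete node $1$ and the edge $(2,6)$. With unit susceptances and inertias, $\xi_6=1$ and $\xi_7=-1$ define an undamped mode with $\lambda=3$. Hence the maximum does not suffice when nodes and edges fail together.
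\end{example}

\subsection{Hybrid system with renewable generation}
The test system of \cite{SG} consists of two IEEE 9-bus systems and an HVDC link. We attach each source directly to its machine or converter and model the link by one dc edge. After Kron reduction, each ac subgrid is a complete graph on four nodes, two of which are stabilizing. The only undamped machine is one condenser.

The subgrid graph is a tree, so Condition~\ref{c:bal} holds for all gains. In particular, the two HVDC terminals need not have equal gains. After the loss of any one node and any one edge, each ac subgrid remains connected and retains a stabilizing node. Corollaries~\ref{cor:mu} and~\ref{cor:alg} thus give asymptotic stability for all positive gains and parameters with $\mu_{\mc N}=\mu_{\mc E}=1$. This includes the loss of the HVDC link, which the connectivity assumption of \cite{SG} excludes.

If a second link with its own dc subgrid joins the two areas, the subgrid graph has one cycle. Parameter-independent stability then holds exactly when the ratio of the terminal gains in area~1 and area~2 is the same for both links.

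\section{Conclusion and outlook}\label{sec:concl}
We characterized parameter-independent stability of hybrid ac/dc power systems under dual-port GFM control by three conditions on the gains and the graph. The characterization extends to contingencies, and the same conditions give a region of attraction for sinusoidal ac power flow.

One case is not classified. For prescribed device types, Proposition~\ref{p:unst} shows that balance is necessary once the ac edges of dangling converters are deleted, but we do not determine in general which gains those converters may have. It would also be useful to quantify the imbalance that a given amount of damping tolerates, and to include line dynamics and dc losses at nonzero nominal power flow.

\appendix
\textit{Proof of Proposition~\ref{p:V}:}
Positive definiteness follows from $\eta_ef_e(\eta_e)>0$ for $\eta_e\neq0$. Since $a$ is constant on ac subgrids and $w_l=k_la_l$, the first sum in $V$ has derivative
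\[
\sum_la_lP_{\ac,l}\dot\theta_l=\sum_l\big(w_lu_lP_{\ac,l}-a_lm_lP_{\ac,l}^2\big).
\]
The second sum has derivative $\sum_lw_lu_l(-d_lu_l+P_l-P_{\ac,l}-P_{\dc,l})$. The third has derivative $-\sum_{l\in\mc N_\g}w_l(P_l^2/k_{\g,l}+u_lP_l)$. The terms $u_lP_{\ac,l}$ and $u_lP_l$ cancel. Since $w$ is constant on dc subgrids, $\sum_lw_lu_lP_{\dc,l}=\sum_{e=(l,j)}w_eg_e(u_l-u_j)^2$. This gives \eqref{eq:Vdot}.\hfill$\square$

\medskip
The next two proofs use the following consequence of Condition~\ref{c:stab}: every ac subgrid contains a node outside $\mc U$. Otherwise it would be an island without stabilizing nodes.

\medskip
\textit{Proof of Proposition~\ref{p:inv}:}
Consider a bounded solution with $\dot V\equiv0$. By \eqref{eq:Vdot}, $P\equiv0$, the voltages agree within each dc subgrid, and $P_{\ac,l}\equiv0$ at all converters. By \eqref{eq:Vdot} and \eqref{eq:P}, $u_l\equiv0$ at all stabilizing nodes. Then \eqref{eq:u} shows that $u_l$ is constant at converters and dc buses. So $u_l$ is constant for every $l\notin\mc U$.

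Two nodes outside $\mc U$ in the same ac subgrid have constant frequencies $k_lu_l$ and a bounded angle difference. Their frequencies therefore agree. Any path from a stabilizing node to a node outside $\mc U$ is cut by its nodes outside $\mc U$ into dc edges and ac paths. The property $u_l=0$ passes along each piece. By Condition~\ref{c:stab}, $u_l\equiv0$ for all $l\notin\mc U$. Consequently,
\begin{equation}\label{eq:red}
\dot\theta_l=u_l,\qquad H_l\dot u_l=-P_{\ac,l},\qquad l\in\mc N_\ac\cup\mc N_\cc .
\end{equation}

Assume Condition~\ref{c:pat}, and suppose that $u_l\neq0$ on an open time interval for some $l$. Shrinking the interval once for each node, we may assume that every $u_j$ vanishes on it either identically or nowhere. If $u_l$ vanishes identically there, then so does $P_{\ac,l}$, and
\[
0=\dot P_{\ac,l}=-\sum_{e=(l,j)\in\mc E_\ac}f_e'(\eta_e)\,u_j .
\]
Since $f_e'>0$, the signs of $u$ form an oscillation pattern. This is a contradiction, so $u\equiv0$.

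Assume instead that $f$ is linear and there is no undamped mode. Then $H\ddot u=-Lu$ on $\mc N_\ac\cup\mc N_\cc$, and $H^{-1}L$ is diagonalizable with eigenvalues $\lambda\geq0$. Hence $u(t)$ is a combination of the functions $\cos\sqrt\lambda t$ and $\sin\sqrt\lambda t$, or $1$ and $t$ for $\lambda=0$, with coefficients in the corresponding eigenspaces. By linear independence of these functions, each coefficient vanishes outside $\mc U$. For $\lambda>0$ it is zero because there is no undamped mode. For $\lambda=0$ it is constant on each ac subgrid and is therefore zero as well. Again $u\equiv0$.

In both cases \eqref{eq:red} gives $P_\ac=0$. Thus $0=\theta^\T P_\ac=\sum_e\eta_ef_e(\eta_e)$, and $\eta=0$.\hfill$\square$

\medskip
\textit{Proof of Proposition~\ref{p:modes}:}
1) Let $\theta=\xi\cos\sqrt\lambda t$, let $u_l=\dot\theta_l$ on $\mc U$ and $u_l=0$ elsewhere, and let $P=0$. Since $(L\xi)_l=0$ outside $\mc U$, this is a nonzero periodic solution of \eqref{eq:sys}.

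2) This is the coloring criterion of \cite{KBSD}; we include a short proof. Let $\sigma$ be an oscillation pattern and set all susceptances to one. Let $L_\pm$ be the principal submatrix of $L$ on the nodes with sign $\pm1$. No ac subgrid is contained in $\mc U$, so $L_\pm$ is a nonsingular M-matrix and $L_\pm^{-1}\mathbf 1$ has positive entries. Put $\xi=\pm L_\pm^{-1}\mathbf 1$ on these nodes and $\xi=0$ elsewhere. Then $\sigma_l(L\xi)_l\geq1$ whenever $\sigma_l\neq0$, because neighbors of the opposite sign only increase this quantity.

A node $j$ with $\sigma_j=0$ and $(L\xi)_j\neq0$ has neighbors of both signs. Raising the susceptance of a suitable edge $(j,l)$ makes $(L\xi)_j=0$. This increases $\sigma_l(L\xi)_l$ and changes no other entry of $L\xi$. After treating all such nodes, set $H_l=(L\xi)_l/\xi_l>0$ wherever $\sigma_l\neq0$. Then $L\xi=H\xi$.

3) Consider the undamped modes with a given support $\mc X\subseteq\mc U$, normalized so that a fixed entry equals one. Some node $j\notin\mc X$ has an ac neighbor in $\mc X$, so $(L\xi)_j=0$ is a nontrivial linear equation for $\xi$. Hence these modes, if there are any, lie in an affine space of dimension at most $|\mc X|-2$. For $l\in\mc X$ we have $H_l=(L\xi)_l/(\lambda\xi_l)$. So $(H_l)_{l\in\mc X}$ lies in the image of a smooth map of at most $|\mc X|-1$ variables, which is a null set. There are finitely many supports.\hfill$\square$

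\medskip
\textit{Proof of Proposition~\ref{p:unst}:}
We reduce the network to the cycle, tune a lossless oscillation on it, and show that one dc edge feeds this oscillation.

\emph{Step 1: Reduction to the cycle.} The system matrix is continuous in $(b,g,m,d,k_\g)\geq0$ and $(H,T)>0$, and exponential instability is an open property. Moreover, multiplying $b,g,H,d,k_\g$ by $\varepsilon>0$ and dividing $m$ by $\varepsilon$ only rescales the state $P$. It therefore suffices to find an exponentially unstable system with $m=0$, in which entries of $b,g,d,k_\g$ may also vanish. Indeed, we can then raise these entries slightly where required, replace $m=0$ by $\varepsilon$ times the prescribed gains, and rescale.

Set $m=0$ and $d=0$. Unless stated otherwise, also set $k_\g=0$ and give zero weight to all edges off the cycle.

A cycle with gain $\gamma\neq1$ contains both ac and dc edges. Number its nodes $1,\dots,n$ so that edge $j<n$ joins $j$ to $j+1$ and edge $n$, from $n$ to $1$, is a dc edge. Write $g$ for the conductance of edge $n$. Let $\Gamma_j$ be the gain of the path from $1$ to $j$, so that $\Gamma_1=1$ and $\Gamma_n=\gamma$.

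We look for solutions proportional to $e^{st}$, $s\neq0$. Let $p_j$ be the flow along edge $j$, and let $U_j=u_j/\Gamma_j$. On an ac edge $j$ we have $k_{j+1}\Gamma_{j+1}=k_j\Gamma_j$. Hence \eqref{eq:flow} and \eqref{eq:sys} become
\begin{equation}\label{eq:rec}
\begin{aligned}
p_j&=p_{j-1}-y_jU_j, && 1\leq j\leq n,\\
U_{j+1}&=U_j-z_jp_j, && 1\leq j<n,
\end{aligned}
\end{equation}
with the closing conditions
\begin{equation}\label{eq:close}
p_0=p_n=g(\gamma U_n-U_1).
\end{equation}
Here $y_j=c_js$ with $c_j=H_j\Gamma_j$. On ac edges, $z_j=\ell_js$ with $\ell_j=1/(b_jk_j\Gamma_j)$. On dc edges, $z_j=r_j=1/(g_j\Gamma_j)$. The numbers $c_j,\ell_j,r_j$ can be given arbitrary positive values.

Let $\Phi(s)$ be the matrix that maps $(U_1,p_0)$ to $(U_n,p_n)$ under \eqref{eq:rec}. Each step has determinant one, so $\det\Phi=1$. Using this, \eqref{eq:close} has a nonzero solution $(U_1,p_0)$ exactly when
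\begin{equation}\label{eq:chi}
\chi(s,g):=-\Phi_{21}+g\,(\gamma\Phi_{11}+\Phi_{22}-\gamma-1)=0 .
\end{equation}
Such a solution has $u\neq0$, since $u=0$ forces all flows to vanish. Thus every nonzero root of $\chi(\cdot,g)$ is an eigenvalue.

By Rouch\'e's theorem, a simple root in the open right half-plane persists under small perturbations of the functions $y_j$ and $z_j$ near that root. We may therefore work with limits of admissible $y_j$ and $z_j$. In particular, $c_j,\ell_j,r_j$ may be zero.

\emph{Step 2: A growing oscillation.} Fix $\rho$ strictly between $1$ and $1/\gamma$. Suppose that limiting functions $y_j,z_j$, holomorphic near $s=\ii$, have the following properties:
\begin{itemize}
\item[(a)] at $s=\ii$, the recursion \eqref{eq:rec} started at $(1,0)$ has real $U_j$ and purely imaginary $p_j$, and ends at $(\rho,0)$;
\item[(b)] all derivatives $y_j'(\ii)$ and $z_j'(\ii)$ are real and nonnegative, and $y_1'(\ii)>0$.
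\end{itemize}
By (a), $\Phi_{11}=\rho$, $\Phi_{21}=0$, and $\Phi_{22}=1/\rho$ at $s=\ii$. Hence $\chi(\ii,0)=0$ and
\[
\partial_g\chi(\ii,0)=(\rho-1)(\gamma\rho-1)/\rho .
\]
Differentiate the recursion with respect to $s$, keeping the initial pair $(1,0)$ fixed. The quantity $U'p-Up'$ is initially zero. It changes by $y_j'U_j^2$ in a step of the first kind in \eqref{eq:rec} and by $-z_j'p_j^2$ in a step of the second kind. At $s=\ii$ this yields
\[
-\rho\,\Phi_{21}'(\ii)=\sum_jy_j'U_j^2-\sum_jz_j'p_j^2=:E>0 .
\]
So $\partial_s\chi(\ii,0)=E/\rho\neq0$. By the implicit function theorem there is a simple root $s(g)$ with $s(0)=\ii$ and
\[
\frac{\mathrm ds}{\mathrm dg}(0)=-\frac{(\rho-1)(\gamma\rho-1)}{E}>0 .
\]
For small $g>0$ this root has positive real part. It remains to achieve (a) and (b). In both cases below, all $c_j,\ell_j,r_j$ that are not listed are zero.

\emph{Step 3: Cycles with at least two ac edges.} Let $j_1<j_2$ be ac edges, so that $1<j_1+1\leq j_2<n$. Choose
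\[
c_1=c_n=1,\quad\ell_{j_1}=2,\quad c_{j_1+1}=1+\rho,\quad\ell_{j_2}=\tfrac{1+\rho}{\rho}.
\]
At $s=\ii$, the pair $(U,p)$ runs through
\[
(1,0),\ (1,-\ii),\ (-1,-\ii),\ (-1,\ii\rho),\ (\rho,\ii\rho),\ (\rho,0).
\]
Thus (a) and (b) hold. This case imposes no restriction on the device types.

\emph{Step 4: Cycles with one ac edge.} Both endpoints of the ac edge are converters of the same dc subgrid. Number the cycle so that they are nodes $1$ and $2$ and $\gamma=k_1/k_2<1$. Then $\rho>1$. Choose
\[
y_1=s+2/s,\qquad\ell_1=\rho-1,\qquad c_2=1/\rho .
\]
At $s=\ii$, the pair $(U,p)$ runs through $(1,0)$, $(1,\ii)$, $(\rho,\ii)$, $(\rho,0)$, and $y_1'(\ii)=3$. Thus (a) and (b) hold. With $H_1=1$, this $y_1$ is a limit of admissible functions in either of two situations.
\begin{itemize}
\item[(A)] Node $1$ has a responsive source. With $k_{\g,1}=2T_1$, eliminating $P_1$ gives $y_1=s+2/(s+1/T_1)$. Let $T_1\to\infty$.
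\item[(B)] Node $1$ has an ac neighbor $q$ off the cycle. Give the edge $(1,q)$ the susceptance $2/k_1$. Eliminating $u_q$ gives $y_1=s+2/(s+\delta/s)$ with $\delta=2k_q/(k_1H_q)$. Let $H_q\to\infty$.
\end{itemize}
Situation (A) is always available in $\mc P^+$. This proves the first claim.

For the second claim, node $1$ is not dangling. If neither (A) nor (B) applies, node $1$ therefore has an ac neighbor $q\neq2$ on the cycle. If $k_q\neq k_2$, the ac edges $(q,1)$ and $(1,2)$ and the dc path from $2$ to $q$ form a cycle with gain $k_q/k_2\neq1$, and Step~3 applies. If $k_q=k_2$, the ac edge $(1,q)$ and the dc path from $q$ to $1$ form a cycle with gain $k_1/k_q<1$. Node $2$ lies off this cycle, so (B) applies to it.

In every case we obtain exponentially unstable parameters in $\mc P$, and such parameters form an open set.\hfill$\square$

\end{document}
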